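# Bounding the lifetime of a many-body localized domain wall in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting bosons in a disordered two-dimensional lattice can retain a density domain wall for as long as experiments follow them, but the true duration of this memory is unknown. Here we prove a lower bound on it for the disordered Bose–Hubbard model, with no cutoff on occupation numbers and no assumption on level statistics. Let $W$ be the ratio of disorder to hopping and $V$ the number of sites. Once $W$ exceeds a fixed power of $V$, the initial pattern survives with high probability for $\exp[c(\ln W)^5/\ln\ln W]$ tunneling times. It survives forever if $W\ge\exp[C(V\ln V)^{1/5}]$. The proof controls the many-body resonances that stop state-independent perturbation theory at times $\exp[O(\ln^2W)]$.

---

Disorder can bring the motion of a quantum particle to a complete halt [1]. Perturbative arguments suggest that interacting particles may also fail to thermalize, a phenomenon known as many-body localization (MBL) [2]. Choi *et al.* tested this in two dimensions by releasing a domain wall of about 125 bosons in a disordered optical lattice [3]. Above a disorder of roughly 5.5 times the hopping, a left–right imbalance remained for a few hundred tunneling times.

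Later work changed the interpretation of this observation. Rare thermal regions are expected to destroy MBL in an infinite two-dimensional system [4], so that the critical disorder should grow with system size [5]. Simulations [6] and experiments on up to $24\times24$ sites [7] find such a drift. The relevant question has thus become how long a system of given size remembers its initial state.

Rigorous answers are limited. Proofs of full MBL concern chains, and use an assumption on level attraction or a special distribution of weak links [8,9]. In higher dimensions, localization is known for a fixed number of particles [10]. At positive density, normal-form transformations give relaxation slower than any power of the small parameter [11]. The closest result is that of McDonough, Lemm and Lucas, who prove non-perturbatively slow dynamics at strong disorder in any dimension, for all states and in infinite volume [12]. A normal form that treats all states alike meets resonances at order $\ln W$, where amplitudes are $\exp[-O(\ln^2W)]$ [5]. At higher orders, whether a process is resonant depends on the state of the surrounding atoms [13].

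Here we go beyond this barrier for the protocol of Ref. [3]. We allow state-dependent resonances to occur, and show that they cannot carry the system away from its initial state up to order $(\ln W)^4/\ln\ln W$.

We consider $N$ bosons on a set $\Lambda\subset\mathbb Z^2$ of $V$ sites, with Hamiltonian

$$
\hat H=-J\sum_{\langle i,j\rangle}\hat a_i^\dagger\hat a_j+\frac U2\sum_i\hat n_i(\hat n_i-1)+\sum_ih_i\hat n_i . \tag{1}
$$

The energies $h_i$ include both disorder and trap. We assume that their joint probability density $p$ satisfies

$$
\int|p(h+se_i)-p(h)|\,dh\le \frac{A|s|}{\Delta},\qquad \mathbb E\,h_i^2\le A\Delta^2 \tag{2}
$$

for all sites $i$ and shifts $s$, with a fixed constant $A$. This covers independent uniform disorder of width $\Delta$, and correlated Gaussian disorder whose covariance matrix has eigenvalues comparable to $\Delta^2$. Any trap of depth $O(\Delta)$ may be added.

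We write $W=\Delta/J$ and $\tau=\hbar/J$. Starting from a Fock state $|n^0\rangle$, the probability that a site-resolved measurement reproduces the entire initial pattern is $F(t)=|\langle n^0|e^{-i\hat Ht/\hbar}|n^0\rangle|^2$.

**Theorem.** *For every $A\ge1$ there are constants $c>0$ and $W_0$ with the following property. Let $W\ge\max(W_0,V^{10})$ and $|U|\ge J$. Let $n^0$ be any Fock state with at most $A$ atoms per site, chosen independently of the disorder. Then, with probability at least $1-W^{-1/40}$:*

*(a) $F(t)\ge1-1/W$ for all*

$$
|t|\le\tau\exp\!\left[c\,\frac{(\ln W)^5}{\ln\ln W}\right]. \tag{3}
$$

*(b) If in addition $V\le c(\ln W)^5/\ln\ln W$, then $F(t)\ge1-1/W$ for all $t$.*

For the domain wall, the imbalance $\mathcal I=(N_L-N_R)/N$ therefore obeys $\langle\mathcal I(t)\rangle\ge1-2/W$ at these times. The interaction may be held at its experimental value $U=24.4J$.

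Part (a) raises the power of $\ln W$ in the exponent from two to five, up to a double logarithm. For part (b), the elementary approach of making the hopping smaller than the many-body level spacing requires $W\ge e^{CV}$. The theorem requires only $W\ge\exp[C(V\ln V)^{1/5}]$. The proof uses only that the lattice has bounded degree, so both parts also hold in higher dimensions.

To prove the theorem, we view Eq. (1) as a hopping problem in Fock space [14] and construct an approximate eigenstate close to $|n^0\rangle$. With $L=\ln W$, a normal form first removes all processes up to order $\sim L$. We then examine three successively narrower energy windows around the initial energy. Constants are omitted in the table.

| Window | Resonant objects | What is shown |
|---|---|---|
| $e^{-L^2}$ | Single configurations | They form clusters of low dimension |
| $e^{-L^3}$ | Clusters | Only $O(L)$ independent ones occur along a path |
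| $e^{-L^4/\ln L}$ | Unions of clusters | None of the relevant ones is resonant |

The successive elimination follows multiscale analysis [15], in the Schur-complement form of Imbrie and Mavi [16]. Sorting resonances by their linear span and exploiting convexity are ideas from Hamiltonian perturbation theory [17].

The difficulty specific to Fock space is that $V$ random numbers determine exponentially many energies, so even distant resonances are correlated. The new step is a joint probability bound for entire resonant clusters, in which affine independence of occupation vectors replaces spatial separation. The curvature of the Hubbard interaction supplies the monotonicity needed for Wegner-type estimates [18]. The full proof is in the Supporting Material.

The theorem is asymptotic, and says nothing quantitative about $\Delta\approx5.5J$. Unlike Ref. [12], it requires disorder that grows with the volume. Some such condition is expected for $F(t)$, since a sample typically contains of order $V/W$ resonant bonds, but we have not optimized the exponent 10. The theorem does not establish a transition in infinite volume, and part (b) remains far from the heuristic threshold $\ln W\sim(\ln V)^{1/3}$ of Ref. [5].

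In conclusion, the domain-wall memory observed in two dimensions provably outlasts state-independent perturbation theory when the disorder is polynomial in the system size. It becomes permanent at a disorder far below the scale set by the many-body level spacing. Our argument stops when the configurations generated by known resonances become numerous enough to produce new ones. Whether relaxation actually sets in near that scale remains open.

---

# Supporting Material

## I. Scales and distance in Fock space

We set $J=\hbar=1$ and $L=\ln W$, and define

$$
\begin{gathered}
\ell=\lfloor c_0L\rfloor,\qquad \gamma=L/8,\qquad d=\lfloor\theta L^2\rfloor,\qquad P=L^5,\\
q=\lfloor d/(4\ln P)\rfloor,\qquad M=qd,\qquad r=\lceil4d/L\rceil,\\
\delta=W^{-\ell/16},\qquad \zeta=e^{-\gamma d/8},\qquad \eta=e^{-C_2M}.
\end{gathered}
$$

The small constant $c_0$ is fixed in Sec. II. The constants $C,C_0,\dots,C_3$ may depend on $A$ and $c_0$, but not on $\theta$. We choose $\theta$ small after them, and $W_0$ last. All inequalities are meant for $W\ge W_0$. Note that $M\asymp L^4/\ln L$ and $\gamma M\asymp L^5/\ln L$.

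We label an $N$-atom configuration $n$ by $\sigma=n-n^0$, so the initial state is $0$. A *move of order $m$* is an integer vector of $\ell^1$ norm at most $2m$, supported in a connected set of at most $2m$ sites. There are at most $VC^m$ such moves.

The *length* $|k|$ of a vector is the least value of $\sum_jm_j$ over families of moves, of orders $m_j\ge\ell$, whose real span contains $k$. Thus

$$
k\in\operatorname{span}(k_1,\dots,k_j)\quad\Longrightarrow\quad|k|\le|k_1|+\dots+|k_j|. \tag{S1}
$$

In particular, $|\sigma-\sigma'|$ is a metric.

The span of $j$ moves contains at most $(2N+1)^j$ integer vectors with entries in $[-N,N]$. Moreover, $V(2N+1)\le W\le e^{C\ell}$. Summing over families of moves gives at most $e^{Cw}$ such vectors of length at most $w$. Summing again over lists of lengths, the number of sequences of such nonzero vectors with total length at most $w$ is at most

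$$
e^{C_0w}. \tag{S2}
$$

Let $B$ be the set of configurations with $|\sigma|\le M$, so $|B|\le e^{C_0M}$. Each $\sigma\in B$ has zero sum, entries at least $-A$, and at most $2M$ nonzero entries. Hence $\|\sigma\|_1\le4AM$. Differences of points of $B$ therefore have $\ell^1$ norm at most $P$, and each coordinate takes at most $P$ values on $B$. For an affine space $\mathcal A$ this gives

$$
\dim\mathcal A\le4q\quad\Longrightarrow\quad|\mathcal A\cap B|\le P^{4q}\le e^d. \tag{S3}
$$

For a matrix $X$, let $\|X\|_0$ be its largest absolute row or column sum. Let $\|X\|_\gamma$ be the same quantity with entries weighted by $e^{\gamma|\sigma-\sigma'|}$. Both norms are submultiplicative and dominate the operator norm $\|X\|$. Distances and Lipschitz constants in $h$ refer to the maximum norm.

Finally, we divide the space of potentials $h$ into nested grids of cubes. Their sides $s_1,s_2,s_3,s_4$ are $\delta^{1/2},\delta^2,\zeta^2,\eta^2$, rounded down to powers of two. By Eq. (2), averaging $p$ over each $s_1$-cube changes any probability by at most $AVs_1/W$. We may therefore take $h$ to be uniform within each such cube.

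## II. Removal of low-order processes

Write $\hat H=H_0+H_1$, where $H_1$ is the hopping and $H_0$ has diagonal entries $E_0(n)$. Call an $s_1$-cube *admissible* if it contains a point $h^*$ with $\|h^*\|_\infty\le W^{11/10}$ at which

$$
|E_0(n)-E_0(n')|\ge2W^{3/4}
$$

whenever $n-n'$ is a nonzero move of order $\ell$.

For such a move $k$, the energy difference is $h\cdot k+Uj$, where $j$ takes at most $C\ell^2V$ values. Shifting one coordinate with $k_i\ne0$ in Eq. (2) shows that $h\cdot k$ has density at most $A/W$. A union bound and Chebyshev's inequality bound the probability of inadmissible cubes by

$$
C\ell^2V^2C^\ell W^{-1/4}+AVW^{-1/5}\le W^{-1/30}.
$$

Here we fix $c_0$ so that $C^\ell\le W^{1/100}$. Every further set discarded below has probability smaller than any power of $1/W$.

**Lemma 1.** *On an admissible cube there is an anti-Hermitian $S(h)$ with $\|S\|\le W^{-3/5}$ such that $e^S\hat He^{-S}=D+T$, up to an additive scalar. The matrix $D$ is diagonal, with $D(0)=0$, and*

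$$
D(\sigma)=(h+Un^0)\cdot\sigma+\tfrac U2\|\sigma\|_2^2+\varphi(\sigma),\qquad|\varphi|\le\tfrac14,\qquad\|T\|_\gamma\le\delta^4 .
$$

*Each $\varphi(\sigma)$ has Lipschitz constant at most $W^{-5/4}$, and $T$ has Lipschitz constant at most $\delta^4$. Both extend analytically, with these bounds, to complex $h$ within distance 1 of the cube.*

*Proof.* We have $\|H_1\|_0\le\kappa:=4N+2V\le CW^{1/10}$. Let $\Pi$ retain those matrix entries for which $n-n'$ is a nonzero move of order $\ell$. For a matrix $Y$, put

$$
S(n,n')=\frac{(\Pi Y)(n,n')}{E_0(n)-E_0(n')}
$$

on these entries and zero elsewhere. Then $[S,H_0]=-\Pi Y$. For complex $h$ within $W^{3/4}/2\ell$ of $h^*$, we have $\|S\|_0\le W^{-3/4}\|Y\|_0$.

For $|z|\le W^{1/2}$, consider the equation

$$
Y=e^{\operatorname{ad}S}(zH_1)-\sum_{j\ge2}\frac{(\operatorname{ad}S)^{j-1}(\Pi Y)}{j!}.
$$

Since $|z|\kappa W^{-3/4}\le CW^{-3/20}$, the right side is a contraction of the ball $\|Y\|_0\le2|z|\kappa$. Its fixed point is analytic in $z$ and $h$, is Hermitian for real parameters, and satisfies

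$$
e^S(H_0+zH_1)e^{-S}=H_0+(1-\Pi)Y .
$$

Expand $Y=\sum_{m\ge1}z^mY_m$. Each $Y_m$ is a sum of number-conserving operators that act on connected sets of at most $2m$ sites and change the occupations by moves of order $m$. This follows by induction. Operators on disjoint sets commute, and neither $\Pi$ nor division by differences of on-site energies enlarges a support.

Hence $(1-\Pi)Y_m$ is diagonal for $m\le\ell$. Cauchy's estimate gives $\|Y_m\|_0\le W^{1-m/2}$. At $z=1$, the off-diagonal part $T$ therefore obeys

$$
\|T\|_\gamma\le\sum_{m>\ell}W^{1-3m/8}\le W^{-\ell/4}=\delta^4 .
$$

At $z=1$ we also have $\|S\|_0\le CW^{-13/20}$ and $\|Y-H_1\|_0\le CW^{-11/20}$. The latter bounds $\varphi(\sigma)=Y(\sigma,\sigma)-Y(0,0)$. Cauchy's estimate in $h$ gives the Lipschitz constant $C\ell W^{-13/10}\le W^{-5/4}$ for $\varphi$, and the stated one for $T$. ∎

## III. Probability of simultaneous resonances

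The next lemma bounds the volume of a set confined by a nearly triangular system of constraints.

**Lemma 2.** *Let $u_1,\dots,u_\nu$ be orthonormal, with $1\le\nu\le P$, and let $0<a_j\le P$. Let $1/\varepsilon\le W^4$ be an integer with $P^{3\nu}/\prod_ja_j\le\varepsilon^{-\nu/2}$. Let $\Omega$ be a measurable subset of a cube of side $s$. Suppose that any two points of $\Omega$ whose difference has the form $\sum_iy_iu_i$ satisfy*

$$
a_j|y_j|\le\beta+P\sum_{i<j}|y_i|+\varepsilon\max_i|y_i|,\qquad j=1,\dots,\nu .
$$

*Then $\Omega$ occupies a fraction at most $(W^5\beta/s)^{\nu/2}$ of the cube.*

*Proof.* Tile each plane parallel to $\operatorname{span}(u_i)$ with $\nu$-dimensional cubes of side $s/(VP)$, with edges along the $u_i$.

Subdivide a tile of side $b$ into tiles of side $\varepsilon b\ge\beta$. If two of its points in $\Omega$ share their first $j-1$ subdivision indices, then $a_j|y_j|\le2P^2\varepsilon b$. This leaves at most $P^3/a_j$ choices for the $j$th index. The fraction of smaller tiles meeting $\Omega$ is thus at most $\varepsilon^\nu P^{3\nu}/\prod_j a_j\le\varepsilon^{\nu/2}$.

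Repeat while the new side is at least $\beta$. The fraction of each original tile occupied by $\Omega$ is then at most $[VP\beta/(\varepsilon s)]^{\nu/2}$. The original tiles that meet the cube lie in a cube of side $s(1+2/V)$, whose volume is at most $e^2s^V$. Integrating over the planes proves the claim. ∎

## IV. Resonant clusters

For each $s_2$-cube, let $R$ be the set of $\sigma\in B$ with $|D(\sigma)|\le\delta$ at its center. We call these configurations *resonant*. They include $0$, and they satisfy $|D(\sigma)|\le2\delta$ throughout that cube.

**Lemma 3.** *Except with probability $2\delta^{1/10}$, the following holds. If a linear space is spanned by at most $4q$ differences of points of $B$, of total length $w$, then it contains at most $w/(200d)$ linearly independent resonant configurations.*

*Proof.* A violation provides $Q\ge1$ independent resonant configurations $\sigma_1,\dots,\sigma_Q$ in a space with $w<200dQ$. By Eqs. (S2) and (S3), there are at most $e^{(200C_0+1)dQ}$ candidate lists.

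Fix one. Let $u_j$ and $a_j$ be its Gram–Schmidt directions and lengths. The Gram determinant is a positive integer, so $\prod_j a_j\ge1$.

Suppose that $|D(\sigma_j)|\le2\delta$ for all $j$ at two points of the $s_1$-cube differing by $y$. Lemma 1 gives $|\sigma_j\cdot y|\le4\delta+W^{-5/4}\|y\|_2$. Lemma 2 therefore applies with $1/\varepsilon=\lceil W\rceil$. It bounds the probability by $(4W^5\delta/s_1)^{Q/2}\le\delta^{Q/5}$.

For small $\theta$ we have $e^{(200C_0+1)d}\le\delta^{-1/10}$. Summing over $Q$ completes the proof. ∎

Fix an $s_2$-cube on which Lemma 3 holds. Link two resonant configurations if their distance is at most $d$, and call the connected components *clusters*. By Lemma 3, $\{0\}$ is a cluster.

Every cluster has affine dimension less than $q$. Otherwise, adding linked points one at a time would give a linked subset of dimension exactly $q$. Its linear span is generated by one point and $q$ link vectors, of total length at most $2M$. Lemma 3 would then give $q\le q/100$. It follows from Eq. (S3) that every cluster has at most $e^d$ points.

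We next follow paths through many clusters. A *trace* starts from $\mathcal A=\{\sigma\}$, with $\sigma\in B$, and enlarges this affine space by two operations:

- A *jump* adds a direction $k$, which is a difference of points of $B$ with $|k|>d$. It costs $|k|$.
- An *attachment* replaces $\mathcal A$ by $\operatorname{aff}(\mathcal A\cup\Gamma)$, where $\Gamma$ is a cluster whose affine hull meets $\mathcal A$. It costs nothing.

We require the total cost $m$ to be at most $M$.

**Lemma 4.** *Any two configurations in a traced space satisfy*

$$
|\sigma'-\sigma''|\le m+(|\sigma|+m)/100 . \tag{S4}
$$

*There are at most $e^{CM}$ traced spaces, each of dimension at most $4q$.*

*Proof.* An attachment adds only directions spanned by link vectors of $\Gamma$. If attachments have added $Q$ dimensions, the directions of $\mathcal A$ are therefore spanned by at most $q$ jumps and $Q$ independent link vectors.

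We show inductively that $dQ\le(|\sigma|+m)/100$. If this holds before an attachment, then $Q\le q/50+q$ after it. Lemma 3 thus applies to the linear span of $\mathcal A$, with $w\le|\sigma|+m+dQ$. The resonant points of $\mathcal A$ span a space containing the $Q$ link vectors. Hence $200dQ\le|\sigma|+m+dQ$, which closes the induction.

The conclusions now follow from Eqs. (S1) and (S2). ∎

For $\sigma,\sigma'\in R$, let $\rho(\sigma,\sigma')$ be the length of the shortest path between them in $R$ when steps within a cluster are free. This pseudometric satisfies $\rho(\sigma,\sigma')\le|\sigma-\sigma'|$. A path of cost at most $M$ defines a trace by alternating attachments and jumps. Equation (S4) therefore gives

$$
\rho(0,\sigma)\ge|\sigma|/2,\qquad\quad |\sigma-\sigma'|\ge M/4\ \Longrightarrow\ \rho(\sigma,\sigma')\ge M/8 . \tag{S5}
$$

A *chain* is a sequence of clusters $\Gamma_0,\dots,\Gamma_j$, contained in one traced space, such that

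$$
\operatorname{aff}\Gamma_i\cap\operatorname{aff}(\Gamma_0\cup\dots\cup\Gamma_{i-1})=\emptyset,\qquad i=1,\dots,j .
$$

Since $dr\ll M$, Lemma 4 and Eq. (S3) show that there are at most $e^{C_1M}$ chains with $j\le r$.

## V. Singular clusters

**Elimination of nonresonant configurations.** Let $H_B$ be the restriction of $D+T$ to $B$. Take complex $|E|\le\delta/2$ and $h$ within $\delta/W$ of the center of the $s_2$-cube. On $B\setminus R$ we have $|D-E|\ge\delta/4$. A Neumann series inverts this block of $H_B-E$, with weighted norm at most $8/\delta$.

The Schur complement on $R$ is

$$
K(E,h)=D-E+\Sigma(E,h),\qquad\|\Sigma\|_\gamma\le2\delta^4 .
$$

On the domain with half these radii, Cauchy's estimate shows that $\Sigma$ has Lipschitz constant at most $\delta^2$ in $(E,h)$. By contraction, the entry $K(0,0)$ has a unique real zero $E_1(h)$ there. It satisfies $|E_1|\le2\delta^4$ and has Lipschitz constant at most $2\delta^2$. Subscripts will denote principal submatrices.

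**A monotone direction.** Let $g=h+Un^0$ at the center of the $s_2$-cube. Every configuration $\sigma\ne0$ has $\|\sigma\|_2^2\ge2$. If also $|D(\sigma)|\le\delta$ at the center, Lemma 1 gives $-\operatorname{sgn}(U)\,g\cdot\sigma\ge|U|/2$. Since $\|g\|_2\le CW^{23/20}|U|$, the unit vector $u=-\operatorname{sgn}(U)g/\|g\|_2$ satisfies

$$
u\cdot\sigma\ge2W^{-6/5} \tag{S6}
$$

for all such $\sigma$, whether or not they lie in $B$. If $g=0$, there are none and $u$ is arbitrary.

Let $R'\subset R\setminus\{0\}$. On a subcube of side $s$, let $E(h)\in[-\delta/4,\delta/4]$ have Lipschitz constant at most $3\delta^2$. By Eq. (S6) and Lemma 1, every ordered eigenvalue of $K_{R'}(E(h),h)$ increases along $u$ at rate at least $W^{-6/5}$. Apply Lemma 2 with $\nu=1$ and $1/\varepsilon=\lceil W^3\rceil$. Within that subcube,

$$
\mathbb P\big(K_{R'}(E(h),h)\text{ has an eigenvalue in }[-\beta,\beta]\big)\le|R'|\,(2W^5\beta/s)^{1/2}. \tag{S7}
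$$

**Joint resonances of clusters.** For each $s_3$-cube, call a cluster $\Gamma\ne\{0\}$ *singular* if $K_\Gamma(E_1(h),h)$ has an eigenvalue in $[-\zeta,\zeta]$ at the center. That eigenvalue then lies in $[-2\zeta,2\zeta]$ throughout the cube.

**Lemma 5.** *Except with probability $2\zeta^{1/4}$, no singular cluster meets the ball $|\sigma|\le d':=L^3/\sqrt{\ln L}$, and no chain consists of $r+1$ singular clusters.*

*Proof.* The clusters and chains are fixed on the $s_2$-cube. By Eq. (S7), a given cluster is singular with probability at most $e^d(4W^5\zeta/s_2)^{1/2}\le\zeta^{1/3}$. The ball contains at most $e^{C_0d'}\le\zeta^{-1/12}$ points. This proves the first assertion.

Now fix a chain $\Gamma_0,\dots,\Gamma_r$ and put $\mathcal A_j=\operatorname{aff}(\Gamma_0\cup\dots\cup\Gamma_j)$. Write the shortest Euclidean vector from $\mathcal A_{j-1}$ to $\operatorname{aff}\Gamma_j$ as $a_ju_j$, with $a_j>0$ and $u_j$ a unit vector. Then $u_j$ is a direction of $\mathcal A_j$ orthogonal to both of these spaces. In particular, the $u_j$ are orthonormal.

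For $x_j$ in the convex hull of $\Gamma_j$ and $x_0$ in that of $\Gamma_0$, it follows that

$$
(x_j-x_0)\cdot u_j=a_j,\qquad(x_j-x_0)\cdot u_i=0\ \ (i>j),\qquad\|x_j-x_0\|_2\le P. \tag{S8}
$$

To bound the $a_j$ from below, build a basis of the directions of $\mathcal A_r$ out of differences of configurations, starting with those inside $\Gamma_0$. At stage $j$, first add differences inside $\Gamma_j$, and then one difference between $\Gamma_j$ and $\Gamma_0$. This last vector has Gram–Schmidt length $a_j$. All Gram–Schmidt lengths are at most $P$, and their product is at least one by integrality. Hence

$$
\prod_ja_j\ge P^{-4q}\ge e^{-d}\ge W^{-r/4}.
$$

Select one ordered eigenvalue $e_j$ of each $K_{\Gamma_j}(E_1(h),h)$. Under $h\to h+y$, this matrix changes by $\operatorname{diag}(\sigma\cdot y)$, up to an error of norm at most $2W^{-5/4}\|y\|_2$. By Weyl's inequality, $e_j$ changes by $x_j\cdot y$ up to the same error, for some $x_j$ in the convex hull of $\Gamma_j$.

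If all $|e_j|\le2\zeta$ at both $h$ and $h+y$, then

$$
|(x_j-x_0)\cdot y|\le8\zeta+4W^{-5/4}\|y\|_2 .
$$

By Eq. (S8), Lemma 2 applies with $\nu=r$ and $1/\varepsilon=\lceil W\rceil$. Summing over chains and eigenvalue labels bounds the probability by

$$
e^{C_1M+d(r+1)}(8W^5\zeta/s_2)^{r/2}\le e^{(C_1+1)M}\zeta^{r/3}\le e^{(C_1+1)M-d^2/48}.
$$

Since $M\le d^2/(4\ln P)$, this is smaller than $\zeta^{1/4}$. ∎

## VI. The approximate eigenstate

Fix an $s_3$-cube on which Lemma 5 holds, with center $h_c$. Write $R=\{0\}\cup Z\cup G$, where $Z$ is the union of the singular clusters and $G$ is the union of the remaining, regular ones.

**Elimination of regular clusters.** Take complex $|E-E_1(h_c)|\le\zeta/4$ and $\|h-h_c\|_\infty\le\zeta/W$. Each regular cluster then has $\|K_\Gamma^{-1}\|\le2/\zeta$.

Use the row-and-column norm with weight $e^{\gamma\rho/2}$. In this norm, the inverse of the block-diagonal part of $K_G$ is at most $2e^d/\zeta$. The entries between different clusters have norm at most $e^{-\gamma d/2}=\zeta^4$. A Neumann series therefore bounds $K_G^{-1}$ by $\zeta^{-2}$ in this norm.

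The Schur complement $K'$ on $Z\cup\{0\}$ consequently satisfies

$$
|K'(\sigma,\sigma')|\le\zeta^{-2}e^{-\gamma\rho(\sigma,\sigma')/2},\qquad\sigma\ne\sigma'. \tag{S9}
$$

Because $\{0\}$ is a cluster, we also have $|K'(0,0)-K(0,0)|\le e^{-2\gamma d}\zeta^{-2}=\zeta^{14}$. Cauchy's estimate and contraction give a real zero $E_2(h)$ of $K'(0,0)$ within $\delta^2\zeta$ of $E_1(h_c)$. Its Lipschitz constant is at most $3\delta^2$. Within $\zeta/10$ of this zero, $K'(0,0)$ decreases in $E$ at rate at least $1/2$.

**The last energy window.** For a chain of singular clusters with affine hull $\mathcal A$, let $Z_{\mathcal A}$ be the union of all singular clusters whose affine hulls meet $\mathcal A$. Let $Z'$ range over these sets and $Z$ itself.

Discard an $s_4$-cube if some $K_{G\cup Z'}(E_2(h),h)$ has an eigenvalue in $[-\eta,\eta]$ at its center. By Eq. (S7), the discarded probability is at most

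$$
(e^{C_1M}+1)\,e^{C_0M}\,(4W^5\eta/s_3)^{1/2}\le e^{-M},
$$

where we fix $C_2=2(C_0+C_1)+5$.

On the remaining cubes, $\|K_{G\cup Z'}^{-1}\|\le2/\eta$ whenever $|E-E_2(h)|\le\eta/4$. The inverse of a Schur complement is a block of the full inverse, so in this window

$$
\|(K'_{Z'})^{-1}\|\le2/\eta . \tag{S10}
$$

**Construction of the state.** By Lemma 5 and Eqs. (S5) and (S9), the column of $K'$ coupling $0$ to $Z$ has norm at most $|B|\zeta^{-2}e^{-\gamma d'/4}$. This is at most $\eta^3$, because $\gamma d'\gg M$.

Eliminating $Z$ thus changes $K'(0,0)$ by at most $2\eta^5$. By the intermediate value theorem, the resulting scalar vanishes at some $E$ within $\eta/8$ of $E_2(h)$. Undoing the eliminations gives a vector $\psi$ with

$$
H_B\psi=E\psi,\qquad\psi(0)=1 .
$$

Its restrictions to $Z$, $G$ and $B\setminus R$ have norms at most $2\eta^2$, $\zeta^5$ and $16\delta^3$, respectively. In particular, $\|\psi-|0\rangle\|\le\delta^2$, and $|\psi(\sigma)|\le1$ everywhere.

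**Decay.** Restrict the equation $K'\psi=0$ to $Z_{\mathcal A}$. Equations (S9) and (S10) give

$$
\max_{\sigma\in Z_{\mathcal A}}|\psi(\sigma)|\le e^{C_3M}\max_{\substack{\sigma'\in Z_{\mathcal A}\\ \omega\in(Z\cup\{0\})\setminus Z_{\mathcal A}}}e^{-\gamma\rho(\sigma',\omega)/2}|\psi(\omega)| . \tag{S11}
$$

Let $\sigma\in Z$ have $|\sigma|\ge M/4$. Start a trace at $\sigma$ and attach its cluster, which begins a chain. Apply Eq. (S11) to the current chain, and record $\rho(\sigma',\omega)$ for a maximizing pair. Stop if the recorded distances sum to at least $M/8$.

Otherwise, extend the trace by attaching the cluster of $\sigma'$. This is allowed because its affine hull meets $\mathcal A$, which lies in the traced space. Then follow a shortest $\rho$-path to $\omega$, attaching each cluster on the way.

The total cost is below $M/8$, so Eq. (S4) gives $|\sigma-\omega|<M/4$. Hence $\omega\ne0$. Its cluster is therefore singular, and its affine hull misses $\mathcal A$ because $\omega\notin Z_{\mathcal A}$. This cluster extends the chain, and we apply Eq. (S11) to the longer chain to bound $|\psi(\omega)|$.

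By Lemma 5, the process stops after at most $r$ applications. Since $r\le4\theta L+1$, we can choose $\theta$ so that $C_3r\le\gamma/80$. Then

$$
|\psi(\sigma)|\le e^{C_3rM-\gamma M/16}\le e^{-\gamma M/20}.
$$

Next let $\sigma\in G$ have $|\sigma|\ge M/2$. The weighted bound on $K_G^{-1}$ gives

$$
|\psi(\sigma)|\le\zeta^{-2}\max_{\omega\in Z\cup\{0\}}e^{-\gamma\rho(\sigma,\omega)/2}|\psi(\omega)|\le e^{-\gamma M/25}.
$$

Indeed, either $|\omega|\ge M/4$ and the previous bound applies, or $\rho(\sigma,\omega)\ge M/8$ by Eq. (S5).

For $\sigma\in B\setminus R$, the first elimination gives $|\psi(\sigma)|\le\max_{\omega\in R}e^{-\gamma|\sigma-\omega|}|\psi(\omega)|$. Splitting at $|\omega|=M/2$, we conclude that $|\psi(\sigma)|\le e^{-\gamma M/25}$ for every $\sigma\in B$ with $|\sigma|\ge3M/4$.

Extend $\psi$ by zero outside $B$. The only error in the eigenvalue equation comes from $T$ coupling $B$ to its complement. Splitting $\psi$ at $|\sigma|=3M/4$ gives

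$$
\|(D+T-E)\psi\|\le|B|^{1/2}e^{-\gamma M/25}+2e^{-\gamma M/4}\le e^{-\gamma M/30}. \tag{S12}
$$

**Proof of part (a).** The unit vector $e^{-S}\psi/\|\psi\|$ lies within $2W^{-3/5}$ of $|n^0\rangle$. Let $\bar E$ be $E$ plus the scalar omitted in Lemma 1. Equation (S12) and Duhamel's formula give

$$
\sqrt{1-F(t)}\le\big\|(e^{-it(\hat H-\bar E)}-1)|n^0\rangle\big\|\le4W^{-3/5}+|t|\,e^{-\gamma M/30}.
$$

The right side is at most $W^{-1/2}$ for $|t|\le e^{\gamma M/40}$, and $\gamma M/40\ge cL^5/\ln L$. The discarded probabilities sum to less than $2W^{-1/30}$. ∎

## VII. Infinite evolution times

It remains to exclude a near-degeneracy between $E$ and the rest of the many-body spectrum. Fix one of the remaining $s_4$-cubes.

The matrix $H_{B\setminus\{0\}}$ has no eigenvalue within $\eta/4$ of $E_2(h)$, because $K_{G\cup Z}$ is invertible there. By interlacing, $E=E(h)$ is the only eigenvalue of $H_B$ in this window. It is thus simple and depends smoothly on $h$. Since $D(0)=0$ and $\|\psi-|0\rangle\|\le\delta^2$, the Hellmann–Feynman formula gives

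$$
|\partial_uE|\le(2N+2)\delta^4\le\delta^2 .
$$

Let $H'$ be $D+T$ restricted to all configurations other than $0$, and put $\eta'=e^{-\gamma M/40}$. Suppose that an ordered eigenvalue $e(h)$ of $H'$ comes within $\eta'$ of $E(h)$ somewhere in the cube. Then $|e|\le\delta^2$ throughout the cube.

By the eigenvalue equation, any corresponding unit eigenvector has norm at most $2\delta^3$ on the configurations with $|D|>\delta$ at the center of the $s_2$-cube. All other configurations satisfy Eq. (S6). The Hellmann–Feynman formula, valid almost everywhere along each line parallel to $u$, shows that $e-E$ increases at rate at least $W^{-6/5}$.

There are at most $2^{N+V}$ eigenvalues. By Lemma 2,

$$
\mathbb P\big(\operatorname{dist}(E,\operatorname{spec}H')\le\eta'\big)\le2^{N+V}(2W^5\eta'/s_4)^{1/2}\le2^{(A+1)V}e^{-\gamma M/100}.
$$

If $V\le cL^5/\ln L$ with $c$ small, this is at most $e^{-\gamma M/200}$.

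Outside this event, interlacing shows that $D+T$ has at most one eigenvalue within $\eta'$ of $E$. By Eq. (S12) it has exactly one. The component of $\psi$ orthogonal to the corresponding eigenvector has norm at most $e^{-\gamma M/30}/\eta'=e^{-\gamma M/120}$.

Hence $\hat H$ has an exact normalized eigenstate within $3W^{-3/5}$ of $|n^0\rangle$. It follows that $1-F(t)\le36W^{-6/5}\le1/W$ for all $t$. The total discarded probability remains below $W^{-1/40}$, which proves part (b). ∎
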